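# Sublinearity of the radial spanning tree by deleting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli, Coupier and Tran proved that the semi-infinite paths of the planar radial spanning tree meet the circle of radius $r$ in $o(r)$ points on average. We give a short proof whose only outside input is the Mecke formula. It rests on one observation: if several disjoint infinite paths start close together, then deleting all other nearby points forces them to merge. The proof works in every dimension and gives an explicit rate.

## 1. Introduction

Let $N$ be a Poisson process of intensity 1 in $\mathbb R^d$, $d\ge2$. The *parent* $A(x)$ of a point $x\neq0$ is the point nearest to $x$ among the points of $N\cup\{0\}$ of norm less than $|x|$. The *radial spanning tree* (RST) of Baccelli and Bordenave [1] has edges $[x,A(x)]$, $x\in N$. Almost surely all distances between points of $N\cup\{0\}$ are distinct, so the tree is well defined for $N$ and for all its subsets.

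A *ray* is a sequence $x_0,x_1,\dots$ in $N$ with $A(x_{n+1})=x_n$ for all $n$. A point of $N$ is *alive* if a ray starts from it. Let $\chi_r$ be the number of points of the sphere $\{|y|=r\}$ that lie on a semi-infinite path, that is, on an edge $[x,A(x)]$ with $x$ alive.

**Theorem 1.** *For every $d\ge2$ there is a constant $C$ such that, for all $r\ge2$,*
$$
\mathbb E\chi_r\le C\,\frac{r^{d-1}}{(\log r)^{(d-1)/d}} .
$$
*In particular, in the plane, $\mathbb E\chi_r/r\to0$.*

The last sentence is the main theorem of Baccelli, Coupier and Tran [2, Theorem 2].

### Previous results

The proof in [2] has three parts.

1. Far from the origin, the RST is approximated by the stationary *directed spanning forest* (DSF) of [1].
2. The planar DSF has no bi-infinite path. This is a theorem of Coupier and Tran [6]. They deduce it from the coalescence of all paths, which they prove using planarity and the construction of a shield of Poisson points.
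3. A uniform second moment bound turns convergence in probability into convergence in mean.

Coupier [4] developed this scheme into a general method. The best planar bound I know is due to Coupier, Saha, Sarkar and Tran [5]: $\chi_r=o(r^{3/4+\varepsilon})$, almost surely and in mean. It requires, in addition, a renewal structure and coalescence time estimates for the DSF.

For some stationary forests there is a more direct route to part 2. One merges two bi-infinite paths by a local modification and contradicts a count of branch points in the style of Burton and Keane [3]. See Gangopadhyay, Roy and Sarkar [7] for a lattice model, and Garcia-Sanchez [9] for a general discussion. That route needs a modification suited to the model, and it leaves parts 1 and 3 in place.

### What is new

We also count branch points, but directly in the RST. The new step is Lemma 3, which shows that the local modification can be a pure deletion, justified by the triangle inequality. Its cost is given by an exact identity.

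All three parts above then disappear. The proof uses no limiting forest, coalescence theorem, planarity, second moment estimate or inserted configuration.

In the plane our rate is weaker than that of [5], and the contribution is the simplicity of the proof. For $d\ge3$, where straightness of the RST was proved recently [8], I know of no earlier proof that $\mathbb E\chi_r=o(r^{d-1})$.

Section 2 contains the whole proof of Theorem 1. Section 3 is a supplement, which uses the same deletion to reprove two related theorems of [6] and [2].

### Conventions

We write $B(z,t)$ for the open ball, $b_t$ for its volume, and $|D|$ for the volume of a set $D$. The constants $c,C>0$ depend only on $d$, and $C$ may change from line to line.

The Mecke formula [11, Chapter 4] says that, for measurable $h\ge0$,
$$
\mathbb E\sum_{\substack{x_1,\dots,x_n\in N\\ \text{distinct}}}h\big(x_1,\dots,x_n;\,N\setminus\{x_1,\dots,x_n\}\big)
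=\int \mathbb E\,h(x_1,\dots,x_n;N)\,dx_1\cdots dx_n .
$$

## 2. Proof of Theorem 1

We work with
$$
V_s=\{x\in N\text{ alive}:\ |A(x)|\le s<|x|\},\qquad f(s)=\mathbb E\,\#V_s .
$$

### Step 1. Edges are short

This step is routine; the bound (1) is also in [8]. Put $\ell(x)=|x-A(x)|$, so that $\ell(x)\le|x|$. For $0<t\le |x|$, the set $B(x,t)\cap B(0,|x|)$ contains the ball of radius $t/2$ centred at $(1-\frac{t}{2|x|})x$. If $\ell(x)\ge t$, this ball contains no point of $N$. Hence, for every $x\ne0$ and $t>0$,
$$
\mathbb P(\ell(x)\ge t)\le e^{-ct^d}. \tag{1}
$$

If $|A(x)|\le s$ and $|x|=s+u$, then $\ell(x)\ge u$. So for $s\ge1$ and $a\ge0$, the Mecke formula gives
$$
\mathbb E\,\#\{x\in N:\ |A(x)|\le s,\ |x|>s+a\}
\le C\int_a^\infty (s+u)^{d-1}e^{-cu^d}\,du
\le Cs^{d-1}e^{-a}. \tag{2}
$$
Taking $a=0$, we get
$$
f(s)\le Cs^{d-1}\qquad(s\ge1). \tag{3}
$$
By (2), every vertex has finitely many children almost surely. So a vertex is alive exactly when it has descendants in every generation, which is a measurable condition.

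Next we compare $\chi_r$ with $\#V_r$ for fixed $r\ge1$. Almost surely no vertex has norm $r$. An edge with one endpoint on each side of the sphere meets it once. Any other edge $[x,A(x)]$ that meets the sphere has both endpoints outside, and meets it at most twice.

For an edge of the second kind, the point $q$ of the edge nearest to $0$ is not an endpoint. By Pythagoras, $|x|^2=|q|^2+|x-q|^2\le r^2+\ell(x)^2$. Writing $|x|=r+u$, we get $\ell(x)\ge\sqrt{ru}$. By (1), the Mecke formula and the substitution $w=ru$,
$$
\mathbb E\chi_r\le f(r)+C\int_0^\infty(r+u)^{d-1}e^{-c(ru)^{d/2}}\,du\le f(r)+Cr^{d-2}. \tag{4}
$$
It remains to bound $f(r)$.

### Step 2. The growth of $f$ counts branchings

Let $k(v)$ be the number of alive children of $v\in N$. Thus $v$ is alive if and only if $k(v)\ge1$. Define the number of *branchings* in a set $D$ by
$$
F(D)=F(D;N)=\sum_{v\in N\cap D}(k(v)-1)^+ .
$$
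As $s$ increases, $V_s$ changes only when $s$ reaches the norm of an alive vertex $v$. At that moment $v$ is replaced by its $k(v)$ alive children. Hence $f$ is nondecreasing, and
$$
\mathbb E\,F(\{s<|v|\le t\})=f(t)-f(s)\qquad(0<s<t). \tag{5}
$$

### Step 3. Deleting points creates branchings

The first lemma is a quantitative form of the well-known deletion tolerance of the Poisson process (see [10] for this notion).

**Lemma 2.** *For every bounded Borel set $D$ and every measurable $g\ge0$,*
$$
\mathbb E\sum_{S\subseteq N\cap D}g(N\setminus S)=e^{|D|}\,\mathbb E\,g(N).
$$

*Proof.* By the Mecke formula, the sets $S$ with $n$ elements contribute $\frac{|D|^n}{n!}\,\mathbb E\,g(N)$. Sum over $n\ge0$. ∎

The second lemma is deterministic.

**Lemma 3.** *Let $s\ge2L>0$ and $z\in\mathbb R^d$, and put $D=B(z,3L)$. There is a set $S\subseteq N\cap D$ such that*
$$
F(D;N\setminus S)\ \ge\ \#\big(V_s\cap B(z,L)\big)-1 .
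$$

*Proof.* List the points of $V_s\cap B(z,L)$ as $x_1,\dots,x_K$, in order of increasing norm. We may assume $K\ge2$. Choose a ray $\gamma_i$ starting from each $x_i$. These rays are disjoint, because the path from any vertex to the origin contains at most one point of $V_s$.

Let $S$ consist of all points of $N\cap D$ that lie on none of these rays, and delete $S$. A remaining vertex keeps its parent unless that parent was deleted. So each $\gamma_i$ is still a ray.

Let $i\ge2$, and let $y_i$ be the parent of $x_i$ in the new tree. Since $x_1$ is a candidate,
$$
|y_i-x_i|\le|x_1-x_i|<2L .
$$
Hence $y_i\in D$. Also $y_i\ne0$, because $|x_i|>s\ge 2L$. As $y_i$ was not deleted, it lies on one of the chosen rays.

Every vertex of these rays already has an alive child that is none of $x_1,\dots,x_K$, namely its successor on its ray. So each of the alive vertices $x_2,\dots,x_K$ adds one to $F(D;N\setminus S)$. ∎

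Bound the single term $F(D;N\setminus S)$ of Lemma 3 by the sum over all $S\subseteq N\cap D$, and apply Lemma 2 with $g=F(D;\cdot)$. For $s\ge2L$ and every $z$, this gives
$$
\mathbb E\,\#\big(V_s\cap B(z,L)\big)\le 1+e^{b_{3L}}\;\mathbb E\,F\big(B(z,3L)\big). \tag{6}
$$

### Step 4. Averaging

Define $L$ by $e^{b_{3L}}=\sqrt r$, so that $L$ is a constant multiple of $(\log r)^{1/d}$. By (3) and (4), we may assume that $r$ is large enough that $1\le L\le r/5$. Let $s\in[r,2r]$.

Integrate (6) over the shell $U=\{s-L<|z|<s+2L\}$, whose volume is at most $CLr^{d-1}$.

- On the left, each $x\in V_s$ with $|x|\le s+L$ receives weight $b_L$, since $B(x,L)\subseteq U$. By (2), the expected number of such points is at least $f(s)-Cr^{d-1}e^{-L}$.
- On the right, each branching receives weight at most $b_{3L}=3^db_L$. Only branchings in $\{s-4L<|v|\le s+5L\}$ contribute.

Divide by $b_L$, and use (5) and $e^{-L}\le CL^{1-d}$. We obtain
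$$
f(r)\le f(s)\le Cr^{d-1}L^{1-d}+3^d\sqrt r\,\big(f(s+5L)-f(s-4L)\big).
$$
Now average over $s\in[r,2r]$. The last difference telescopes, so by (3),
$$
\frac1r\int_r^{2r}\big(f(s+5L)-f(s-4L)\big)\,ds
\le\frac1r\int_{2r-4L}^{2r+5L}f(s)\,ds
\le\frac{9L}{r}f(3r)\le CLr^{d-2}.
$$
Therefore
$$
f(r)\le Cr^{d-1}\Big(L^{1-d}+\frac{L}{\sqrt r}\Big)\le C\,\frac{r^{d-1}}{(\log r)^{(d-1)/d}} .
$$
Together with (4), this proves Theorem 1. ∎

## 3. Two further uses of deletion

Both results below use the following consequence of Lemma 2. It is obtained by taking $g=\mathbf 1_E$ and $D=B(0,n)$ for $n=1,2,\dots$

> (∗) If $\mathbb P(N\in E)=0$, then almost surely there is no finite set $S\subseteq N$ with $N\setminus S\in E$.

### The directed spanning forest

In the DSF, the parent $A(x)$ is the nearest point of $N$ whose first coordinate is smaller than that of $x$. For $d=2$, the next statement is [6, Theorem 8], the main input of the proof in [2].

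**Proposition 4.** *For every $d\ge2$, the DSF almost surely has no bi-infinite path.*

*Proof.* Define rays, alive vertices, $k$, $F$ and $V_s$ as before, with the first coordinate in place of the norm. We must show that no vertex is alive.

For $i\in\mathbb Z^d$ let $Q_i=i+[0,1)^d$. Let $M(i,j)$ be the expected number of alive $x\in Q_i$ with $A(x)\in Q_j$. It depends only on $j-i$, so $\sum_iM(i,0)=\sum_jM(0,j)$. In other words,
$$
\mathbb E\sum_{v\in N\cap Q_0}k(v)=\mathbb E\,\#\{v\in N\cap Q_0:\ k(v)\ge1\}\le1 .
$$
The difference of these two expectations is $\mathbb E F(Q_0)$. So almost surely there are no branchings.

If $V_s$ had two points, the deletion in Lemma 3, applied to a ball containing both, would create a branching. By (∗), $\#V_s\le1$ almost surely. The law of $V_s$ is invariant under translations in the second coordinate, so $V_s$ is almost surely empty. Finally, every alive vertex would belong to $V_s$ for some rational $s$. ∎

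### Infinite subtrees at the root

The other theorem proved in [2] (Theorem 8 in the arXiv version) says that, for each $m\in\{1,\dots,5\}$, the origin of the planar RST has exactly $m$ alive children with positive probability. It is proved there by separate constructions for $m=5$, $m\in\{3,4\}$, $m=2$ and $m=1$. A single deletion handles all cases.

As in [2], we use [1, Theorem 2.1]: almost surely, for every unit vector $u\in\mathbb R^2$, there is a ray $(x_n)$ with $x_n/|x_n|\to u$.

**Proposition 5.** *Let $d=2$ and $1\le m\le5$. With positive probability the origin has exactly $m$ children, all of them alive.*

*Proof.* By (∗), it suffices to produce this event from almost every configuration by deleting finitely many points.

Take rays $\gamma_1,\dots,\gamma_m$ with equally spaced asymptotic directions $u_1,\dots,u_m$. For large $R$, remove from $\gamma_j$ its vertices of norm at most $R$, and call its new first vertex $x_j$. By (1) and the Mecke formula, only finitely many $x\in N$ have $\ell(x)\ge\sqrt{|x|}$. Hence $x_j=R(u_j+o(1))$ as $R\to\infty$.

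If $y\in\gamma_i$ and $|y|<|x_j|$, then $i\ne j$ and $y=R(u_i+o(1))$. Moreover $|u_i-u_j|\ge2\sin(\pi/5)>1$. So we can fix $R$ so large that the $x_j$ are distinct and $|y-x_j|>|x_j|$ for all such $y$ and $j$.

Put $y_0=x_1$. Choose $y_1,\dots,y_{11}\in N$ with $\max_j|x_j|<|y_1|<\dots<|y_{11}|$ and with $\arg y_i$ within $\pi/24$ of $\arg y_0+i\pi/6$. This is possible because almost surely every open sector contains infinitely many points of $N$. Delete all points of norm at most $|y_{11}|$, except the $y_i$ and the vertices of the $\gamma_j$.

By the choice of $R$, each $x_j$ is now a child of the origin. The other vertices of the $\gamma_j$ keep their parents, so each $x_j$ is alive.

Any other remaining point $x$ is one of $y_1,\dots,y_{11}$ or has norm greater than $|y_{11}|$. In both cases some $y_i$ has smaller norm than $x$ and makes an angle less than $\pi/3$ with it. Then
$$
|x-y_i|^2\le|x|^2+|y_i|^2-|x||y_i|<|x|^2,
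$$
so $x$ is not a child of the origin. ∎

## References

1. F. Baccelli and C. Bordenave, The radial spanning tree of a Poisson point process, *Ann. Appl. Probab.* 17 (2007), 305–359.
2. F. Baccelli, D. Coupier and V. C. Tran, Semi-infinite paths of the two-dimensional radial spanning tree, *Adv. Appl. Probab.* 45 (2013). arXiv:1206.0088.
3. R. M. Burton and M. Keane, Density and uniqueness in percolation, *Comm. Math. Phys.* 121 (1989), 501–505.
4. D. Coupier, Sublinearity of the number of semi-infinite branches for geometric random trees, *Electron. J. Probab.* 23 (2018). arXiv:1501.04804.
5. D. Coupier, K. Saha, A. Sarkar and V. C. Tran, The 2d-directed spanning forest converges to the Brownian web, *Ann. Probab.* 49 (2021). arXiv:1805.09399.
6. D. Coupier and V. C. Tran, The 2D-directed spanning forest is almost surely a tree, *Random Structures Algorithms* 42 (2013), 59–72.
7. S. Gangopadhyay, R. Roy and A. Sarkar, Random oriented trees: a model of drainage networks, *Ann. Appl. Probab.* 14 (2004). arXiv:math/0407118.
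8. T. Garcia-Sanchez, The Radial Spanning Tree is straight in all dimensions, arXiv:2601.08667 (2026).
9. T. Garcia-Sanchez, Connected components and topological ends of stationary planar forests, arXiv:2604.04672 (2026).
10. A. E. Holroyd and T. Soo, Insertion and deletion tolerance of point processes, *Electron. J. Probab.* 18 (2013). arXiv:1007.3538.
11. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
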